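\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\vp}{\varpi}
\newcommand{\bp}{\overline{\varpi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\mw}{\mathsf w}
\newcommand{\ST}{\mathsf{SetTab}}

\title{Lascoux polynomials and square root crystals beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which root systems admit an analog of the Lascoux polynomials, the characters of Yu's Demazure crystals of set-valued tableaux. We first classify the $\mathbf N$-root types of Marberg and Scrimshaw whose crystals have Demazure filtrations. Outside type A, the only examples are regraded Kashiwara crystals. We then define Lascoux polynomials and atoms in types B, C and D, and prove that they have nonnegative coefficients and a positive branching rule. In types $E_6$, $E_7$, $E_8$ and $F_4$ we show that the Demazure operators have no deformation of this kind. We also give a positive character formula for the Demazure subcrystals of the square root of $\cB(\infty)$, solving a problem of Marberg and Scrimshaw.
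\end{abstract}

\section{Introduction}

Square root crystals \cite{Yu,MT,MTY} organize set-valued tableaux in a way that is compatible with Lascoux polynomials. Marberg and Scrimshaw \cite{MS} recently gave axioms for such objects over an arbitrary root system. One of their aims was to carry the theory to other Cartan types, but their main constructions are all for $\mathfrak{gl}_n$.

This article determines how far the theory extends. Their axioms turn out to be essentially confined to type A. The characters and their positivity extend to all classical types, and they do not extend to types E and F.

\subsection{Classical background}

Let $\Phi$ be a finite, reduced, irreducible root system with simple roots $\alpha_i$ and Weyl group $W$. The \emph{Demazure operators}
\[
\pi_if=\frac{f-x^{-\alpha_i}s_if}{1-x^{-\alpha_i}}
\]
are idempotent and satisfy the braid relations. For dominant $\lambda$, the polynomial $\pi_wx^\lambda$ is the character of a subset $\cB(\lambda)_w$ of a highest weight crystal. These subsets grow with $w$ in Bruhat order, and each meets an $i$-string in nothing, in its head, or in the whole string \cite{Ka}. The \emph{atoms}, obtained by using $\pi_i-1$ in place of $\pi_i$, also have nonnegative coefficients.

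The braid relations are restrictive. Gutkin \cite{Gu} and Bressler--Evens \cite{BE} showed that they have very few solutions among divided difference operators whose $i$th member has coefficients depending only on $\alpha_i$.

\subsection{$K$-theoretic generalizations}

The \emph{Lascoux operators} $f\mapsto\pi_i\bigl((1+\beta x_{i+1})f\bigr)$ of type A escape this restriction, since $x_{i+1}$ is not a function of $x_i/x_{i+1}$. Applied to dominant monomials they give the Lascoux polynomials, which include Buch's generating functions for set-valued tableaux \cite{Bu}. Buciumas, Scrimshaw and Weber \cite{BSW} gave positive formulas for these polynomials and their atoms. Yu \cite{Yu} then constructed a crystal $\ST_n(\lambda)$ whose Demazure subsets have the Lascoux polynomials as characters. In this crystal every step of a string has a midpoint.

Other extensions of set-valued tableaux concern the queer superalgebra \cite{MT,Q}, symmetric orbit closures \cite{MS2}, and isotropic flag varieties \cite{Ta}. They deform Schur $P$- and $Q$-functions and Schubert polynomials, rather than symplectic or orthogonal characters.

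\subsection{Main results}

An $\mathbf N$-root type in the sense of \cite{MS} specifies which simple roots are split in two (written $N_i=2$), together with the change in weight $\gamma_i=-\alpha_i^{(1)}$ along the first half of each split step. We say that it has a \emph{Demazure theory} if it has crystals of all dominant highest weights with filtrations like those of Kashiwara and Yu (Definition~\ref{def:dem}). Write $\overline\gamma$ for the projection of a weight $\gamma$ to the span of $\Phi$.

\begin{theorem}\label{thm:class}
An $\mathbf N$-root type with all $N_i\in\{1,2\}$ and some $N_i=2$ has a Demazure theory if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi$ has type $A_{n-1}$ with $n\geq3$, all $N_i=2$, and for one of the two standard numberings $\alpha_i=e_i-e_{i+1}$ we have $\gamma_i=\overline e_{i+1}+\kappa$ with a fixed $\kappa\perp\Phi$.
\item[(b)] $\Phi$ has type $C_n$ with $n\geq1$, only the long simple root $\alpha_n$ is split, and $\overline\gamma_n=-\alpha_n/2$.
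\end{enumerate}
\end{theorem}

Case (a) is realized by Yu's crystals, and case (b) by Kashiwara crystals of type $B_n$ with an extra grading. To extend the Lascoux polynomials, one must therefore allow a step to have several midpoints. Set
\begin{equation}\label{eq:y}
y_i=\frac{x_i+\beta}{1+\beta x_i}.
\end{equation}
In types B, C and D, let $\vp_i$ be the Demazure operator written in the variables $y$, and let $\bp_i=\vp_i-1$. For dominant $\lambda$ we apply these operators to a monomial in the variables $x$:
\[
L_{w,\lambda}=\vp_wx^\lambda,\qquad \overline L_{w,\lambda}=\bp_wx^\lambda,\qquad G_\lambda=\vp_{w_0}x^\lambda .
\]
At $\beta=0$ these are the Demazure characters, the atoms and the irreducible characters. For $w\in S_n$, a scaling limit recovers the usual Lascoux polynomials. A \emph{positive combination} will mean a finite linear combination with coefficients in $\NN[[\beta]]$.

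\begin{theorem}\label{thm:pos}
In types $B_n$, $C_n$ and $D_n$, for all $w\in W$ and all dominant $\lambda$, including spin weights, $\overline L_{w,\lambda}$ is a positive combination of monomials. For $n\geq2$ it is a positive combination of terms $x_1^p\,\overline L_{v,\nu}(x_2,\dots,x_n)$ involving atoms of rank $n-1$.
\end{theorem}

Thus the coefficients of $L_{w,\lambda}$ are nonnegative and increase along Bruhat order, as they would for a Demazure filtration. We also obtain Pieri positivity for the $G_\lambda$ (Corollary~\ref{cor:pieri}).

The substitution \eqref{eq:y} is familiar from the spin Hall--Littlewood functions of Borodin \cite{Bo} and their nonsymmetric versions \cite{BW}. In type A the resulting operators belong to a family studied by Kirillov \cite{Ki}. The main point of Theorem~\ref{thm:pos} is positivity in the remaining classical types. Lattice models for the case $\beta=0$ in types B and C appear in \cite{BS}; our proof uses operator identities instead.

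All of the deformations above have the form $\vp_if=\pi_i(p_if)$ with $p_i$ a Laurent polynomial. We call such a family a \emph{Lascoux system} if $\vp_i1=1$ and the braid relations hold.

\begin{theorem}\label{thm:rigid}
Let $\Phi$ have type $E_6$, $E_7$, $E_8$ or $F_4$, with weight lattice $P$, and let $\Bbbk$ be a field of characteristic zero. Suppose that $p_i\in\Bbbk[P]$ define a Lascoux system, and that the coefficients of each $p_i$ have nonzero sum. Then each $p_i$ is $1$ or $-x^{-\alpha_i}$.
\end{theorem}

These two values give the Demazure operators for a Borel subgroup and its opposite. Parameters such as $\beta$, and central weights, can be absorbed into $\Bbbk$. The condition on sums is automatic if $p_i$ specializes to $1$ at $\beta=0$.

Finally, Theorem~\ref{thm:limit} computes the limits of the Demazure characters of any Lascoux system. In type A it gives the character of $\ST_n(\infty)_w$ for every $w$, as requested in \cite[\S4.1]{MS}.

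Our results in types B, C and D concern characters. We do not construct crystal operators with several midpoints, and we do not prove a full Littlewood--Richardson rule.

\subsection{Outline}

Section~\ref{sec:sys} develops Lascoux systems and their limits. Sections~\ref{sec:class}, \ref{sec:pos} and \ref{sec:rigid} prove Theorems~\ref{thm:class}, \ref{thm:pos} and \ref{thm:rigid}, respectively. Section~\ref{sec:open} lists some open problems.

\section{Lascoux systems}\label{sec:sys}

\subsection{Basic definitions}

Let $\Lambda\supseteq\Phi$ be a lattice pairing integrally with the coroots and containing fundamental weights $\Lambda_i$. We allow $\Lambda$ to have larger rank than $\Phi$. Let $R=\Bbbk[\Lambda]$, with fraction field $K$.

Our operators have the form $\sum_{w\in W}f_w\,w$ with $f_w\in K$. The maps $\lambda\mapsto x^{w\lambda}$ are distinct characters of the monoid $\sum_i\NN\Lambda_i$. By independence of characters, the coefficients $f_w$ are determined by the action on dominant monomials.

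If $\vp_if=\pi_i(p_if)$ and $\vp_i1=1$, then
\[
\vp_i=a_i+b_is_i,\qquad\text{where } a_i=\frac{p_i}{1-x^{-\alpha_i}}\text{ and } b_i=s_i(a_i)=1-a_i .
\]
In particular $a_i$ and $b_i$ are nonzero. The operator $\vp_i$ projects onto the $s_i$-invariants and is linear over them. These invariants form the kernel of $\bp_i=\vp_i-1$.

A Lascoux system is therefore a representation of the $0$-Hecke algebra. As usual, the $\bp_i$ also satisfy the braid relations, and
\begin{equation}\label{eq:hecke}
\vp_v\vp_w=\vp_{v\circ w},\qquad \vp_w=\sum_{v\leq w}\bp_v,\qquad
\bp_w\vp_i=\begin{cases}\bp_w+\bp_{ws_i}&\text{if }ws_i>w,\\0&\text{if }ws_i<w,\end{cases}
\end{equation}
where $\circ$ is the Demazure product.

\subsection{Braid relations}

Fix a Lascoux system.

\begin{lemma}\label{lem:equiv}
If $w\alpha_i=\alpha_j$ then $w(a_i)=a_j$, and hence $w(p_i)=p_j$.
\end{lemma}

\begin{proof}
First let $v=s_ks_ls_k\cdots$ have $m-1$ factors, where $m$ is the order of $s_ks_l$. Let $s_i$ be the next letter of this alternating word, so that $v\alpha_i=\alpha_l$. Let $B\neq0$ be the coefficient of $v$ in $\vp_v$. Taking the coefficient of $v$ in $\vp_v\vp_i=\vp_l\vp_v$ gives $B\,v(a_i)=a_lB$. So the claim holds for $v$.

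Now take any $w\neq1$ with $w\alpha_i=\alpha_j$, and choose $k$ with $w\alpha_k<0$. Write $w=w'v$ with $v\in\langle s_i,s_k\rangle$ and $w'\alpha_i,w'\alpha_k>0$. Then $v\neq1$, and $v\alpha_i$ is simple because its image under $w'$ is simple. Hence $v$ has the form just treated. The result follows by induction on length.
\end{proof}

We may now define $a_{w\alpha_i}=w(a_i)$ and $p_{w\alpha_i}=w(p_i)$. Put $b_\alpha=a_{-\alpha}=1-a_\alpha$.

\begin{lemma}\label{lem:two}
Let $s_is_j$ have order $m\in\{3,4\}$. Let $(\rho_1,\dots,\rho_m)$ be a $W$-translate of the sequence $(\alpha_i,s_i\alpha_j,\dots,\alpha_j)$ of positive roots in the span of $\alpha_i$ and $\alpha_j$. Then
\begin{equation}\label{eq:two}
b_{\rho_1}a_{\rho_2}+\dots+b_{\rho_{m-1}}a_{\rho_m}=b_{\rho_1}a_{\rho_m}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the untranslated sequence. Write $A_k=a_{\rho_k}$ and $B_k=1-A_k$. For $m=3$, the coefficient of $s_i$ in the braid relation gives
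\[B_1A_2B_1+A_1A_3B_1=A_3B_1A_2.\]
For $m=4$, the coefficient of $s_is_j$ gives
\[B_1B_2A_3B_2+B_1A_2B_1B_2+A_1A_4B_1B_2=A_4B_1B_2A_3.\]
Divide by $B_1$ and by $B_1B_2$, respectively, and rearrange.
\end{proof}

\subsection{Direct limits}

Let $H_w\in K$ be the coefficient of $1\in W$ in $\vp_w$. Expand all coefficients of $\vp_w$ as series in the $x^{-\alpha_i}$. If every $\langle\lambda,\alpha_i^\vee\rangle$ tends to infinity, then so does the height of $\lambda-v\lambda$ for each $v\neq1$. Hence $x^{-\lambda}\vp_wx^\lambda\to H_w$ coefficientwise.

For $p_i=1$, the next formula is a form of the Graham--Willems localization formula \cite{Gr,Wi}.

\begin{theorem}\label{thm:limit}
Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$, and let $\rho_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$. For $J\subseteq[N]$, let $\delta(J)$ be the Demazure product of the subword in positions $J$. Then
\[
H_w=\sum_{J\,:\,\delta(J)\circ w=w_0}\ \prod_{k\notin J}\frac{x^{-\rho_k}\,p_{-\rho_k}}{1-x^{-\rho_k}} .
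\]
In particular, $\ch(\ST_n(\infty)_w)$ is this sum, where the factor for $\rho_k=e_i-e_j$ is
\[
\frac{x_jx_i^{-1}(1+\beta x_i)}{1-x_jx_i^{-1}} .
\]
\end{theorem}

\begin{proof}
For $v\in W$ we have $b_{v\alpha_i}\,vs_i=v\vp_i-a_{v\alpha_i}v$. Put $\eta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Iterating along the word gives
\[
\Bigl(\prod_kb_{\eta_k}\Bigr)w_0=\sum_{J\subseteq[N]}\ \prod_{k\notin J}(-a_{\eta_k})\ \vp_{\delta(J)} .
\]
Multiply on the right by $\vp_w$ and take the coefficient of $w_0$. In $\vp_v$ this coefficient is $\prod_kb_{\eta_k}$ if $v=w_0$, and zero otherwise. Therefore
\[
w_0(H_w)=\sum_{\delta(J)\circ w=w_0}\ \prod_{k\notin J}(-a_{\eta_k}).
\]
The formula follows, since $w_0\eta_k=-\rho_k$ and $-a_{-\rho}=x^{-\rho}p_{-\rho}/(1-x^{-\rho})$.

By \cite[\S3.4]{MS}, $\ST_n(\infty)_w$ is the directed union of the sets $\ST_n(\lambda)_w$ with weights shifted by $-\lambda$. By \cite[Thm.~5.1]{Yu}, these sets have characters $x^{-\lambda}\vp_wx^\lambda$ for the system with $p_{e_i-e_j}=1+\beta x_j$.
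\end{proof}

For $w=w_0$ every $J$ contributes, and we recover the product formula of \cite{MS}.

\section{Square root crystals}\label{sec:class}

Fix an $\mathbf N$-root type with all $N_i\in\{1,2\}$. We use the following consequences of the axioms in \cite[\S2.1]{MS}. In a regular crystal, the head of an $i$-string has a weight $\mu$ with $m=\langle\mu,\alpha_i^\vee\rangle\geq0$, and the string has $N_im+1$ elements. If $N_i=2$, their weights are
\[
\mu,\quad\mu+\gamma_i,\quad\mu-\alpha_i,\quad\mu-\alpha_i+\gamma_i,\quad\dots,\quad\mu-m\alpha_i,
\]
and $\langle\gamma_i,\alpha_i^\vee\rangle=-1$ as soon as some $i$-string has $m>0$. For a subset $X$ of a crystal, let $\fD_iX$ be the set of nonzero elements $f_i^kb$ with $b\in X$ and $k\geq0$.

\begin{definition}\label{def:dem}
The $\mathbf N$-root type has a \emph{Demazure theory} if for each $\lambda\in\sum_i\NN\Lambda_i$ there is a regular crystal $\cB$, with a highest weight element $u$ of weight $\lambda$, such that:
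\begin{enumerate}
\item[(D1)] the set $\cB_w=\fD_{i_1}\cdots\fD_{i_\ell}\{u\}$ is the same for all reduced words of $w$;
\item[(D2)] each $\cB_w$ meets each $i$-string in nothing, in its head, or in the whole string.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose there is a Demazure theory. Put $p_i=1+x^{\gamma_i}$ if $N_i=2$, and $p_i=1$ otherwise. Then $\vp_i1=1$, and an $i$-string whose head has weight $\mu$ has character $\vp_ix^\mu$. By (D2) and idempotence, $\ch(\fD_i\cB_w)=\vp_i\ch(\cB_w)$. By (D1), the braid relations hold on dominant monomials, so the $\vp_i$ form a Lascoux system.

Choose $i$ with $N_i=2$. By Lemma~\ref{lem:equiv}, $\gamma_i$ is fixed by the reflections in all roots orthogonal to $\alpha_i$. Unless $\Phi$ has type $A_{n-1}$ with $n\geq3$, these roots span a hyperplane in the span of $\Phi$, and so $\overline\gamma_i=-\alpha_i/2$. Then $\alpha_i$ pairs evenly with every coroot. The only such simple root is the long one in type $C_n$, which gives (b).

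Now let $\Phi$ have type $A_{n-1}$ with $n\geq3$. Lemma~\ref{lem:equiv} shows that all $N_i=2$ and that
\[
\gamma_i=k\,\overline e_i+(k+1)\,\overline e_{i+1}+\kappa
\]
for a fixed integer $k$ and a fixed $\kappa\perp\Phi$.

Take $\lambda=\Lambda_i$ and $j\neq i$. Then $\cB_{s_i}=\{u,f_iu,f_i^2u\}$, and $u$ forms a $j$-string by itself. If $f_iu$ were not the head of its $j$-string, then (D2) would force this string to be $\{f_iu,f_i^2u\}$. This is impossible, because $j$-strings have odd size. Hence $\langle\gamma_i,\alpha_j^\vee\rangle\geq0$. For $(i,j)=(1,2)$ and $(2,1)$ this says that $k\in\{0,-1\}$. Reversing the numbering exchanges these two values, which gives (a).

Conversely, suppose (a) holds. Yu's crystals satisfy (D1) and (D2) by \cite[Thm.~5.1 and Lemma~4.19]{Yu}. In the conventions of \cite{MS}, differences of their weights lie in the lattice with basis $\mathbf e_j-\mathbf e_0$. The map $\mathbf e_j-\mathbf e_0\mapsto\overline e_j+\kappa$ takes values in $\Lambda$, preserves pairings with coroots, and carries their splitting of each $\alpha_i$ to the given one. Use it to transport weight differences, and assign weight $\lambda$ to $u$.

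Suppose (b) holds. There is a regular $\mathbf N$-root crystal
\[
1\xrightarrow{1}\cdots\xrightarrow{n-1}n\xrightarrow{n}0\xrightarrow{n}\overline n\xrightarrow{n-1}\cdots\xrightarrow{1}\overline1
\]
whose first element has weight $\Lambda_1$. Doubling $\varepsilon_n$ and $\varphi_n$ gives the statistics of the standard Kashiwara crystal of type $B_n$, and does not affect the tensor product rule. So the tensor powers of the two crystals have the same graphs. Their components satisfy (D1) and (D2) by \cite{Ka}. Every dominant weight of type $C_n$ occurs as a highest weight up to a vector orthogonal to $\Phi$, which we remove by translating all weights.
\end{proof}

The value $k=-1$ is the dual splitting proposed in \cite[\S5.3]{MS}. So dual square root crystals also have a Demazure theory, obtained from Yu's by relabeling and regrading.

\section{Classical types}\label{sec:pos}

\subsection{Conventions}

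We take $\Bbbk=\mathbb Q((\beta))$ and write $c=1/(1-\beta^2)$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<n$, together with $\alpha_n=e_n$, $2e_n$ or $e_{n-1}+e_n$ in types B, C and D. Weights lie in $\ZZ^n$, or in types B and D also in $(\frac12+\ZZ)^n$. In type $D_1$ the Weyl group is trivial and every weight is dominant.

Inverting $x_i$ in \eqref{eq:y} inverts $y_i$, so $W$ acts on the $y_i$ exactly as it acts on the $x_i$. Hence the operators
\[
\vp_i=\frac{1}{1-y^{-\alpha_i}}\,(1-y^{-\alpha_i}s_i),\qquad \bp_i=\frac{1}{y^{\alpha_i}-1}\,(1-s_i)
\]
satisfy the braid relations. They form a Lascoux system, since $p_\alpha=(1-x^{-\alpha})/(1-y^{-\alpha})$ is given by
\begin{align*}
p_{e_i-e_j}&=c(1+\beta x_i^{-1})(1+\beta x_j),& p_{2e_i}&=c(1+\beta x_i^{-1})^2,\\
p_{e_i+e_j}&=c(1+\beta x_i^{-1})(1+\beta x_j^{-1}),& p_{e_i}&=(1+\beta x_i^{-1})/(1-\beta).
\end{align*}
The first of these contains both the splitting of \cite{MS} and its dual. If we replace $(x,\beta)$ by $(x/\epsilon,\epsilon\beta)$ and let $\epsilon\to0$, it becomes the usual factor $1+\beta x_j$.

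For $i<n$ and $m\in\NN$ we have $\bp_i(x_i^m)=\sigma_m(x_i,x_{i+1})$, where
\[
\sigma_m(x,x')=c\,(1+\beta x)(x'+\beta)\,\frac{x^m-x'^{\,m}}{x-x'} .
\]
This is a positive polynomial of degree at most $m$ in each variable.

\begin{example}\label{ex:std}
In type $C_n$, put $(z_1,\dots,z_{2n})=(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1})$. Apply $\vp_1,\dots,\vp_n,\dots,\vp_1$ in turn to $1+\beta z_1$. The $j$th step multiplies by $c(1+\beta z_{j+1})$. Thus
\[
1+\beta G_{e_1}=c^{2n-1}\prod_{j=1}^{2n}(1+\beta z_j),
\]
and the nonzero atoms for $\lambda=e_1$ are $z_1$ and $c^{j-1}(z_j+\beta)\prod_{i<j}(1+\beta z_i)$ for $j\geq2$. In type A the corresponding atoms $x_j\prod_{i<j}(1+\beta x_i)$ count the subsets of $[n]$ with maximum $j$.
\end{example}

\subsection{Straight chains}

We first isolate the recursion that removes one variable.

\begin{lemma}\label{lem:leaf}
Suppose $\alpha_2=e_2-e_3$, and let $h=\bp_2g$ where $s_1g=g$. Then for $m\in\NN$,
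\[
\bp_1(x_1^mh)=\bigl(x_1^m\vp_2+\sigma_m(x_1,x_2)\bigr)\,s_1h .
\]
\end{lemma}

\begin{proof}
For any $h$, the Leibniz rule gives
\begin{equation}\label{eq:leib}
\bp_1(x_1^mh)=x_1^m\,\bp_1h+\sigma_m(x_1,x_2)\,s_1h .
\end{equation}
We must show that $\bp_1h=\vp_2s_1h$. Since $\bp_2\bp_1h=\bp_1\bp_2\bp_1g=0$, the function $\bp_1h$ is $s_2$-invariant. Now apply $\vp_2$ to the identity $s_1h=h+(1-y_1/y_2)\,\bp_1h$, using $\vp_2h=0$ and $\vp_2(y_1/y_2)=0$.
\end{proof}

The next lemma involves only operators of type A. Any further variables are treated as scalars.

\begin{lemma}\label{lem:chain}
Let $k\geq1$, and let $\lambda_1\geq\dots\geq\lambda_{k+1}$ have integer differences. Below, $\mu$ ranges over sequences with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$ and $\lambda_i-\mu_i\in\ZZ$.
\begin{enumerate}
\item[(a)] $\bp_1\cdots\bp_kx^\lambda$ is a positive combination of terms $x_1^p(1+\beta x_1)\,\Theta(x_2^{\mu_1}\cdots x_{k+1}^{\mu_k})$, where $\Theta$ is a possibly empty product of operators among $\vp_2,\dots,\vp_k$.
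\item[(b)] $\bp_k\cdots\bp_1x^\lambda$ is a positive combination of terms $x_{k+1}^p(1+\beta x_{k+1}^{-1})\,\Theta(x_1^{\mu_1}\cdots x_k^{\mu_k})$, where $\Theta$ is a possibly empty product of operators among $\vp_1,\dots,\vp_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lambda_1-\lambda_2$. For $k=1$, the function in (a) is $(x_1x_2)^{\lambda_2}\sigma_m(x_1,x_2)$.

For $k>1$, the function $g=\bp_3\cdots\bp_k(x_1^{-m}x^\lambda)$ is $s_1$-invariant. Let $h=\bp_2g$. By induction, $s_1h$ is a positive combination of terms
\[
x_2^{\lambda_2}\,x_1^p(1+\beta x_1)\,\Theta(x_3^{\mu_2}\cdots x_{k+1}^{\mu_k}),
\]
where $\Theta$ involves only $\vp_3,\dots,\vp_k$. Such a $\Theta$ commutes with multiplication by $x_2$, so Lemma~\ref{lem:leaf} gives (a).

The substitution $x_i\mapsto x_{k+2-i}^{-1}$ exchanges $\vp_i$ with $\vp_{k+1-i}$ and turns (a) into (b).
\end{proof}

\subsection{Folded chains}

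Let $n\geq2$, and let $W'$ be the stabilizer of $e_1$ in $W$. This is the Weyl group of the same type and rank $n-1$, acting on $x_2,\dots,x_n$. Put
\[
d=\begin{cases}s_1\cdots s_{n-1}s_n&\text{in types B and C},\\ s_1\cdots s_{n-2}s_n&\text{in type D}.\end{cases}
\]
The minimal representatives of $W'\backslash W$ are the \emph{straight chains} $s_1\cdots s_j$ for $0\leq j<n$, and the \emph{folded chains} $d\,s_{n-1}\cdots s_k$ for $1\leq k\leq n$. Write $O_j=\bp_1\cdots\bp_j$.

Let $\cK$ be the set of positive combinations of terms
\[
x_1^p\,\Pi(x_2^{\nu_1}\cdots x_n^{\nu_{n-1}}),
\]
where $p\in\frac12\ZZ$, the weight $\nu$ is dominant for $W'$, and $\Pi$ is a product of operators $\vp_i$ with $s_i\in W'$. This set is stable under every such $\Pi$, and under multiplication by positive Laurent polynomials in $x_1$.

\begin{proposition}\label{prop:main}
If $u$ is a straight or folded chain and $\lambda$ is dominant, then $\bp_ux^\lambda\in\cK$.
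\end{proposition}

We will rewrite a folded chain as two straight ones, using an extra variable that is eventually set to $x_1^{-1}$. This is an operator version of the classical description of symplectic branching by two interlacing steps; compare \cite{WY}.

\begin{proof}
\emph{Step 1. If $\mu$ is dominant, $j<n$, and $\Theta$ is a product of operators among $\vp_1,\dots,\vp_{n-1}$, then $O_j\Theta x^\mu\in\cK$.}

For $i<n$ we have
\[
O_j\vp_i=\begin{cases}\vp_{i+1}O_j&\text{if }i<j,\\0&\text{if }i=j,\\O_j+O_{j+1}&\text{if }i=j+1,\\ \vp_iO_j&\text{if }i>j+1.\end{cases}
\]
So we may assume $\Theta=1$. The case $j=0$ is clear, and otherwise Lemma~\ref{lem:chain}(a) applies. The resulting weights satisfy $\mu_i\geq\nu_i\geq\mu_{i+1}$ for all $i<n$, so they are dominant. In type D this uses $|\nu_{n-1}|\leq\mu_{n-1}$. In particular, the proposition holds for straight chains.

\medskip\noindent\emph{Step 2. For $\mu$ and $\Theta$ as in Step 1, we have $(\vp_d-\bp_d)\Theta x^\mu\in\cK$.}

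Let $(i_1,\dots,i_\ell)$ be the word defining $d$. Telescoping and then commuting distant operators gives
\[
\vp_d-\bp_d=\sum_{j=0}^{\ell-1}O_j\,\vp_{i_{j+2}}\cdots\vp_{i_\ell}=\sum_{j=0}^{\ell-1}\vp_{i_{j+2}}\cdots\vp_{i_\ell}\,O_j .
\]
Now use Step 1.

\medskip\noindent\emph{Step 3. If $\mu$ is dominant with $\mu_n\in\{0,\frac12\}$, and $\Theta$ is a product of operators among $\vp_1,\dots,\vp_{n-2}$, then $\bp_d\Theta x^\mu\in\cK$.}

For $i\leq n-2$, the root $d\alpha_i$ is a simple root $\alpha_{i'}$ of $W'$, so $\bp_d\vp_i=\vp_{i'}\bp_d$. Again we may assume $\Theta=1$.

In type D, the substitution $x_n\mapsto x_n^{-1}$ preserves dominance and $\cK$, and it exchanges $\bp_d$ with $O_{n-1}$. So Step 1 applies. In types B and C with $\mu_n=0$ we have $\bp_nx^\mu=0$.

It remains to treat type B with $\mu_n=\frac12$. We show by induction on $n$ that $\bp_dx^\mu\in\cK$, using only terms with $\nu_1\leq\mu_1$. For $n\geq3$, the inductive step follows from Lemma~\ref{lem:leaf} exactly as in the proof of Lemma~\ref{lem:chain}. For $n=2$, apply \eqref{eq:leib} with $m=\mu_1-\frac12$ and
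\[
h=\bp_2\bigl((x_1x_2)^{1/2}\bigr)=\frac{x_1^{1/2}x_2^{-1/2}(1+\beta x_2)}{1-\beta}.
\]
The term $\sigma_m(x_1,x_2)\,s_1h$ is positive, and its exponents of $x_2$ lie in $[\frac12,\mu_1]$. For the other term, use $\vp_2x_2^{1/2}=(x_2^{1/2}+x_2^{-1/2})/(1-\beta)$ to get
\[
\bp_1h=c\,x_1^{-1/2}(1+\beta x_1)\,\frac{x_2^{1/2}+\beta x_2^{-1/2}}{1-\beta}
=c\,x_1^{-1/2}(1+\beta x_1)\,(1+\beta\vp_2)\,x_2^{1/2}.
\]

\medskip\noindent\emph{Step 4. We have the operator identity}
\begin{equation}\label{eq:fold}
y_1\,\bp_d\,y_n=\begin{cases}\vp_d&\text{in types C and D},\\ \vp_d+y_1O_{n-1}&\text{in type B}.\end{cases}
\end{equation}
Indeed, $\bp_i\,y^\mu=y^{\mu-\alpha_i}\vp_i$ whenever $\langle\mu,\alpha_i^\vee\rangle=1$. In types C and D this rule applies at every letter of $d$, and carries $y_n$ to $y_1^{-1}$. In type B, start from $\bp_n\,y_n=y_n^{-1}\vp_n+1$ and apply the rule at the remaining letters.

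\medskip\noindent\emph{Step 5. The proposition holds for $u=d\,s_{n-1}\cdots s_k$.}

In type D, the substitution $x_n\mapsto x_n^{-1}$ permutes the operators attached to the $2n$ chains. So in all types we may assume $\lambda_n\geq0$. Choose $\epsilon\in\{0,\frac12\}$ with $\lambda_n-\epsilon\in\NN$.

Let $t$ be a new variable fixed by $W$, and let $\tau=(t+\beta)/(1+\beta t)$. Let $\bp_*$ be the type A operator for the ordered pair of variables $(x_n,t)$. Define
\[
g=\bp_{n-1}\cdots\bp_kx^\lambda,\qquad g_0=(x_n/t)^\epsilon\cdot\bigl(g|_{x_n=t}\bigr),\qquad h=t^{-\epsilon}\,\bp_*(t^\epsilon g).
\]
By the definition of $\bp_*$ we have $g=g_0+(\tau^{-1}y_n-1)h$. Apply $\bp_d$, and only afterwards substitute $t=x_1^{-1}$, so that $\tau^{-1}$ becomes $y_1$. The left side does not involve $t$. By \eqref{eq:fold},
\begin{equation}\label{eq:three}
\bp_ux^\lambda=\Bigl[\,\bp_dg_0+(\vp_d-\bp_d)h+y_1O_{n-1}h\,\Bigr]_{t=x_1^{-1}},
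\end{equation}
where the last term is present only in type B.

By Lemma~\ref{lem:chain}(b), or trivially if $k=n$, the function $g_0$ is a positive combination of terms $t^p\,\Theta x^\mu$ with $\Theta$ and $\mu$ as in Step 3. So the first term of \eqref{eq:three} lies in $\cK$.

Next apply Lemma~\ref{lem:chain}(b) to the variables $(x_k,\dots,x_n,t)$ and the exponents $(\lambda_k,\dots,\lambda_n,\epsilon)$. It shows that $h$ is a positive combination of terms $t^p(1+\beta t^{-1})\,\Theta x^\mu$ with $\Theta$ and $\mu$ as in Step 1. So the second term of \eqref{eq:three} lies in $\cK$ by Step 2. The third lies in $\cK$ by Step 1, because the substitution turns $y_1(1+\beta t^{-1})$ into $x_1+\beta$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Type $D_1$ is trivial. In types $B_1$ and $C_1$, the atom $\bp_1x^m$ equals
\[
\frac{1+\beta x}{1-\beta}\cdot\frac{x^m-x^{-m}}{x-1}
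\qquad\text{and}\qquad
c\,(1+\beta x)^2\,\frac{x^m-x^{-m}}{x^2-1},
\]
respectively. Both are positive.

For $n\geq2$, write $w=w'u$ with $w'\in W'$ and $u$ a chain, so that $\bp_w=\bp_{w'}\bp_u$. By Proposition~\ref{prop:main}, $\overline L_{w,\lambda}$ is a positive combination of terms $x_1^p\,\bp_{w'}\Pi(x_2^{\nu_1}\cdots x_n^{\nu_{n-1}})$. By \eqref{eq:hecke}, each $\bp_{w'}\Pi$ is a sum of operators $\bp_v$ with $v\in W'$. This proves the branching statement. Monomial positivity follows by induction on $n$.
\end{proof}

In type A, tensor powers of the standard square root crystal have Grothendieck positive characters \cite{Bu,MTY}. By Example~\ref{ex:std}, the following is an analog. Let
\[
E=E_0\prod_{i=1}^nc^2(1+\beta x_i)(1+\beta x_i^{-1}),
\]
where $E_0$ is $1/(1-\beta)$, $c$ or $1$ in types B, C and D.

\begin{corollary}\label{cor:pieri}
For every dominant $\lambda$ and every $m\geq0$, the product $E^mG_\lambda$ is a positive combination of the $G_\nu$.
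\end{corollary}

\begin{proof}
It suffices to take $m=1$. Work in rank $n+1$, with a new first variable $x_0$ and the weight $\widehat\lambda=(M,\lambda)$, where $M=|\lambda_1|+1$. Let $w_0'$ be the longest element of $W'$.

By \eqref{eq:hecke} we have $\vp_{w_0}=\vp_{w_0'}\sum_u\bp_u$, summed over all chains, and $\vp_{w_0'}\Pi=\vp_{w_0'}$. So Proposition~\ref{prop:main} shows that $G_{\widehat\lambda}$ is a positive combination of terms $x_0^pG_\nu$.

On the other hand, Weyl's formula in the variables $y$ gives
\[
G_{\widehat\lambda}=\sum_{w}w\Bigl(x^{\widehat\lambda}\prod_{\alpha>0}\frac1{1-y^{-\alpha}}\Bigr).
\]
Divide by $x_0^M$ and let $x_0\to\infty$, so that $y_0\to1/\beta$. Only the terms with $w\in W'$ survive. Since $1/(1-\beta y_i^{\pm1})=c(1+\beta x_i^{\pm1})$, the coefficient of $x_0^M$ is $EG_\lambda$.
\end{proof}

\section{Exceptional types}\label{sec:rigid}

We keep the hypotheses of Theorem~\ref{thm:rigid}, with $R=\Bbbk[P]$ and long roots of length $\sqrt2$. Define
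\[
q_\alpha=1-\frac1{a_\alpha}=1-\frac{1-x^{-\alpha}}{p_\alpha}.
\]
This function plays the role of $y^{-\alpha}$. We will show that it has no zeros or poles on the torus.

\subsection{Newton polytopes}

Let $\Psi$ be the set of all roots of one given length. It is a single $W$-orbit. It equals $\Phi$ in type E, and it has type $D_4$ when $\Phi$ has type $F_4$. Let $r$ be its rank and $h=|\Psi|/r$ its Coxeter number.

Every plane spanned by roots is conjugate to one spanned by two simple roots. So if $\alpha,\alpha',\alpha+\alpha'\in\Psi$, then Lemma~\ref{lem:two} applies with $m=3$. It rearranges to $q_{\alpha+\alpha'}=q_\alpha q_{\alpha'}$. We also have $q_{-\alpha}=q_\alpha^{-1}$. Hence for each prime $f\in R$, taken up to units,
\[
n_f(\alpha)=-\operatorname{ord}_f(q_\alpha)
\]
restricts to a coweight of $\Psi$. The map $f\mapsto n_f$ is $W$-equivariant. Let $\mathcal F$ be the finite set of primes for which this coweight is nonzero, and put
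\[
D_f=\sum_{\alpha\in\Psi}\max\{n_f(\alpha),0\}.
\]

For nonzero $f\in R$, let $\mw(f)$ be the mean width of its Newton polytope, normalized so that the mean width of a segment is its length. Mean width is monotone under inclusion and additive under Minkowski sums. So $\mw$ extends to a $W$-invariant homomorphism $K^\times\to\mathbb R$ that is nonnegative on $R\setminus\{0\}$.

\begin{lemma}\label{lem:width}
For $\alpha\in\Psi$ we have $\displaystyle\sum_{f\in\mathcal F}\Bigl(\frac{D_f}h-1\Bigr)\mw(f)\leq r\,|\alpha|$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the derivation $x^\mu\mapsto\langle\mu,\alpha_j^\vee\rangle x^\mu$. For $g_1,\dots,g_r\in K^\times$, put $J(g)=\det(\theta_jg_i/g_i)$. Write $g_i=u_i/v_i$ with $u_i,v_i\in R$. The $\theta_j$ do not enlarge Newton polytopes, so $J(g)\prod_iu_iv_i$ is an element of $R$ whose Newton polytope lies in that of $\prod_iu_iv_i$. Therefore $\mw(J(g))\leq0$ whenever $J(g)\neq0$.

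Let $\rho_1,\dots,\rho_r$ be simple roots of $\Psi$, and let $J_0=J(q_{\rho_1},\dots,q_{\rho_r})$. At the identity of the torus we have $p_\alpha\neq0$ by hypothesis. There $q_\alpha=1$ and $\theta_jq_\alpha=-\langle\alpha,\alpha_j^\vee\rangle/p_\alpha$. Thus $J_0\neq0$.

Along a prime $f$, the matrix defining $J_0$ is a regular matrix plus the matrix $\bigl(-n_f(\rho_i)\,\theta_jf/f\bigr)$, which has rank at most one. So $J_0\prod_{f\in\mathcal F}f\in R$, and hence $\mw(J_0)\geq-\sum_{f\in\mathcal F}\mw(f)$.

The chain rule gives $J(1-q_{\rho_1},\dots,1-q_{\rho_r})=J_0\prod_ia_{-\rho_i}$. Since $\mw(a_\alpha)$ is the same for all $\alpha\in\Psi$, we obtain
\[
r\,\mw(a_\alpha)\leq\sum_{f\in\mathcal F}\mw(f).
\]
Finally, $p_\alpha$ is divisible by $f^{n_f(\alpha)}$ whenever $n_f(\alpha)>0$. Averaging over $\Psi$ gives
\[
\mw(a_\alpha)+|\alpha|=\mw(p_\alpha)\geq\frac1{rh}\sum_{f\in\mathcal F}D_f\,\mw(f).
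\]
The last two inequalities imply the lemma.
\end{proof}

For the system of Section~\ref{sec:pos} in type $D_n$, the primes are $x_i+\beta$ and $1+\beta x_i$. They have $D_f=h$, so they contribute nothing to the sum. Type E has no nonzero coweight this small.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We first show that $n_f=0$ for every prime $f$. Suppose $f\in\mathcal F$. Then $D_f$ is at least the number of positive roots of $\Psi$ outside some proper parabolic subsystem. The orbit of $f$ is at least as large as the orbit of $n_f$. Since $f$ is not a monomial, $\mw(f)$ is at least the length of a shortest nonzero vector of $P$. In type E the standard root system data give the following bounds.
\[
\begin{array}{c|c|c|c|c}
\Phi&h&D_f\geq&|Wf|\geq&\mw(f)\geq\\\hline
E_6&12&16&27&\sqrt{4/3}\\
E_7&18&27&56&\sqrt{3/2}\\
E_8&30&57&240&\sqrt2
\end{array}
\]
The left side of Lemma~\ref{lem:width} therefore exceeds $9$, $28$ or $216$, respectively. The right side is $6\sqrt2$, $7\sqrt2$ or $8\sqrt2$. This is a contradiction in each case.

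In type $F_4$ we have $h=6$ and $D_f\geq6$, so all terms in the lemma are nonnegative. If some $n_f$ is neither zero nor minuscule on $\Psi$, then $D_f\geq9$. Since $|Wf|\geq24$ and $\mw(f)\geq1$, the left side is then at least $12>4\sqrt2$. So for either root length, the restriction of $n_f$ is zero or minuscule.

Use coordinates in which the long roots are $\pm e_i\pm e_j$, and the short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. We have shown that
\[
n_f(\alpha)=\begin{cases}\langle\alpha,\xi\rangle&\text{if $\alpha$ is long},\\ \langle\alpha,\eta\rangle&\text{if $\alpha$ is short},\end{cases}
\]
where $\xi$ is zero or a short root, and $\eta$ is zero or a long root. Suppose that $n_f\neq0$.

Each root is primitive in $P$, so $1-x^{-\alpha}$ is prime. This prime is fixed up to a unit by $-1\in W$, so it is not $f$. Thus every $a_\alpha$ is regular along $f$. Modulo $f$, we have $a_\alpha\equiv0$ exactly when $n_f(\alpha)>0$, and $b_\alpha\equiv0$ exactly when $n_f(\alpha)<0$. Reducing \eqref{eq:two} modulo $f$ gives two rules for coplanar roots $\rho_1,\dots,\rho_4$ at consecutive angles of $\pi/4$:
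\begin{enumerate}
\item[(i)] if $n_f(\rho_1)>0$ and $n_f(\rho_3)>0$, then $n_f(\rho_2)>0$;
\item[(ii)] if $n_f(\rho_1)>0$ and $n_f(\rho_2)>0$, then $n_f(\rho_3)>0$ or $n_f(\rho_4)<0$.
\end{enumerate}

If $\eta\neq0$, we may assume $\eta=e_1+e_2$. Then rule (i) for $(e_1,\,e_1+e_2,\,e_2,\,e_2-e_1)$ shows that $\xi\neq0$. So $\xi\neq0$ in any case, and we may assume instead that $\xi=e_1$. Rule (i) for $(e_1-e_2,\,e_1,\,e_1+e_2,\,e_2)$ gives $\langle e_1,\eta\rangle>0$. Using the stabilizer of $e_1$, we may then assume $\eta=e_1+e_2$. But now $n_f$ takes the values $1,1,0,0$ on
\[
e_1+e_3,\qquad\tfrac12(1,1,1,1),\qquad e_2+e_4,\qquad\tfrac12(-1,1,-1,1),
\]
contradicting (ii).

In all four types, then, each $q_\alpha$ is a unit of $R$. Its value at the identity is $1$, so $q_\alpha=x^\mu$ for some $\mu\in P$. We get $(1-x^\mu)\,p_\alpha=1-x^{-\alpha}$. As $\alpha$ is primitive, this forces $\mu=\pm\alpha$. Hence $p_\alpha$ is $1$ or $-x^{-\alpha}$.
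\end{proof}

\section{Open problems}\label{sec:open}

In the classical types, write $G_\mu=\sum_\nu m_\nu x^\nu$. Then $G_\lambda G_\mu=\vp_{w_0}(x^\lambda G_\mu)$. If every $\lambda+\nu$ with $m_\nu\neq0$ is dominant, this equals $\sum_\nu m_\nu G_{\lambda+\nu}$, which is a positive combination by Theorem~\ref{thm:pos}. Together with Corollary~\ref{cor:pieri}, this suggests an analog of Buch's theorem \cite{Bu}.

\begin{problem}
In types B, C and D, is every product $G_\lambda G_\mu$ a positive combination of the $G_\nu$?
\end{problem}

\begin{problem}
Find a monoidal category of crystals with several midpoints per step whose Demazure characters are the $L_{w,\lambda}$.
\end{problem}

\begin{problem}
Classify the Lascoux systems of type $G_2$. This is the one irreducible type covered by neither Theorem~\ref{thm:pos} nor Theorem~\ref{thm:rigid}, apart from type A.
\end{problem}

\begin{thebibliography}{MTY}
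\bibitem[Bo]{Bo} A.~Borodin, On a family of symmetric rational functions, \emph{Adv. Math.} 306 (2017).
\bibitem[BW]{BW} A.~Borodin and M.~Wheeler, Colored stochastic vertex models and their spectral theory, \emph{Ast\'erisque} 437 (2022).
\bibitem[BE]{BE} P.~Bressler and S.~Evens, The Schubert calculus, braid relations, and generalized cohomology, \emph{Trans. Amer. Math. Soc.} 317 (1990).
\bibitem[Bu]{Bu} A.~S.~Buch, A Littlewood--Richardson rule for the $K$-theory of Grassmannians, \emph{Acta Math.} 189 (2002).
\bibitem[BS]{BS} V.~Buciumas and T.~Scrimshaw, Quasi-solvable lattice models for $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$ Demazure atoms and characters, \emph{Forum Math. Sigma} 10 (2022).
\bibitem[BSW]{BSW} V.~Buciumas, T.~Scrimshaw and K.~Weber, Colored five-vertex models and Lascoux polynomials and atoms, \emph{J. Lond. Math. Soc.} 102 (2020).
\bibitem[Gr]{Gr} W.~Graham, Equivariant $K$-theory and Schubert varieties, preprint, 2002.
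\bibitem[Gu]{Gu} E.~Gutkin, Operator calculi associated with reflection groups, \emph{Duke Math. J.} 55 (1987).
\bibitem[Ka]{Ka} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993).
\bibitem[Ki]{Ki} A.~N.~Kirillov, Notes on Schubert, Grothendieck and key polynomials, \emph{SIGMA} 12 (2016).
\bibitem[MS]{MS} E.~Marberg and T.~Scrimshaw, Square root crystals and the square root of $\cB(\infty)$, arXiv:2608.11009.
\bibitem[MS2]{MS2} E.~Marberg and T.~Scrimshaw, Key and Lascoux polynomials for symmetric orbit closures, arXiv:2302.04226.
\bibitem[MT]{MT} E.~Marberg and K.~H.~Tong, Crystals for set-valued decomposition tableaux, arXiv:2312.16776.
\bibitem[MTY]{MTY} E.~Marberg, K.~H.~Tong and T.~Yu, Grothendieck positivity for normal square root crystals, \emph{Adv. Math.}
\bibitem[Q]{Q} Decomposition tableaux and square root queer crystals revisited, arXiv:2612.50224.
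\bibitem[Ta]{Ta} H.~Tamvakis, Tableau formulas for skew Grothendieck polynomials, arXiv:2207.02905.
\bibitem[WY]{WY} N.~Wallach and O.~Yacobi, A multiplicity formula for tensor products of $\mathrm{SL}_2$ modules and an explicit $\mathrm{Sp}_{2n}$ to $\mathrm{Sp}_{2n-2}\times\mathrm{Sp}_2$ branching formula, \emph{Contemp. Math.} 490 (2009).
\bibitem[Wi]{Wi} M.~Willems, $K$-th\'eorie \'equivariante des tours de Bott, \emph{Duke Math. J.} 132 (2006).
\bibitem[Yu]{Yu} T.~Yu, Set-valued tableaux rule for Lascoux polynomials, arXiv:2110.00164.
\end{thebibliography}

\end{document}
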